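\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Unramified $SL_2(5)$-extensions of quadratic fields]{A short construction of unramified $SL_2(5)$-extensions of quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig proved that $SL_2(5)$ is the Galois group of an everywhere unramified extension of infinitely many real and infinitely many imaginary quadratic fields. We give a short proof which can be checked by hand. It rests on a pencil of quintic polynomials in which, whenever a nonzero double root appears, the remaining cubic factor has square discriminant. The other ingredients are Hensel's lemma and the local-global principle for the Brauer group of $\qq$.
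\end{abstract}
\maketitle

\section{Introduction and main result}

This note returns to a theorem of K\"onig \cite{Koe22}, which settles one case of a well-known conjecture on unramified extensions. Throughout, \emph{everywhere unramified} means unramified at all places, including the archimedean ones.

\begin{conjecture}
\label{conj:1}
Each finite group is the Galois group of an everywhere unramified extension of infinitely many quadratic fields.
\end{conjecture}

For alternating groups, the basic constructions are due to Uchida \cite{Uch} and Yamamoto \cite{Yam70}, and Yamamura \cite{Yam86} treated the archimedean places of real quadratic fields. One produces an $S_n$-extension of $\qq$ whose nontrivial inertia groups are generated by transpositions, and views it over its quadratic subfield. Passing to a double cover of $A_n$ is harder, because the Frobenius must then be controlled at every ramified prime as well. After treating the related group $SL_2(7)$ in \cite{Koe21}, K\"onig achieved this for the double cover $SL_2(5)$ of $A_5$. Our purpose is to give a simpler proof of his result.

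\begin{theorem}[{\cite[Theorem 1.1]{Koe22}}]
\label{thm:main}
The group $SL_2(5)$ is the Galois group of an everywhere unramified extension of $K$ for infinitely many imaginary quadratic fields $K$, and also for infinitely many real quadratic fields $K$.
\end{theorem}

The proof in \cite{Koe22} is the only earlier unconditional one known to us. Kim and K\"onig \cite{KK} later treated all double covers $2.A_n$ assuming Bunyakovsky's conjecture. The unconditional results of \cite{Koe25} cover $n=6$ (by the Green--Tao theorem) and infinitely many $n\ge 10$, and that paper refers to \cite{Koe22} for $n=5$.

K\"onig starts from the family $X^2(X-1)^3-t(X-a)$ and finds, by a Gr\"obner basis computation, quadratic pullbacks which shrink the residue extensions at its branch points. He descends to $\qq$ using the specialization theorems of \cite{Beck} and \cite{KLN} and Hilbert's irreducibility theorem. Along the way he determines the rational points of an elliptic curve, imposes a condition on the prime factors of a value of a quartic form, and checks the places $2$ and $\infty$ by computer.

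We work instead with the pencil
\begin{equation}
\label{eq:pencil}
X^3(X^2-1)-t(cX^2-1).
\end{equation}
If a member with $t\ne0$ has a double root, then the cubic cofactor has discriminant $(16c-25)/3$ up to squares, whatever the value of $t$ (Lemma \ref{lem:key}). A single choice of the constant $c$ thus gives the required Frobenius condition at almost all primes, and Hensel's lemma deals with the others. None of the tools or computations listed in the previous paragraph is needed, and every specialization in an explicit set works (Theorem \ref{thm:explicit}).

The use of \eqref{eq:pencil} and Lemma \ref{lem:key} are what is new here; the surrounding strategy is not. The reduction to local conditions on a quintic (Lemma \ref{lem:lift}, which we prove in full) follows \cite{Koe22}, including the final twist for real fields. So does the idea of taking the parameter to be a suitable power, $p$-adically close to a degenerate value at the bad primes. Reading off inertia from a single double root modulo $p$ goes back to \cite{Uch} and \cite{Yam70}. Pencils along which the obstruction to lifting is constant were used by Mestre \cite{Mes} to realize $2.A_n$ over $\qq(t)$.

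\section{Prerequisites}

We fix notation and state the two standard results on which the proof depends. Let $G_K$ be the absolute Galois group of a field $K$. For each place $v$ of $\qq$ we choose a decomposition group $G_v\subset G_\qq$, and for a prime number $p$ we write $I_p\subset G_p$ for the inertia group. All homomorphisms from these groups are continuous.

\subsection{Local behavior of polynomials}

\begin{proposition}[Hensel's lemma]
\label{prop:hensel}
Let $O$ be the ring of integers of a finite extension of $\qq_p$, and let $f\in O[X]$.
\begin{itemize}
\item[a)] If $a\in O$ and $|f(a)|<|f'(a)|^2$, then $f$ has exactly one root $x\in O$ with $|x-a|<|f'(a)|$.
\item[b)] If $f$ is monic, then a factorization of its reduction into two coprime monic factors lifts to a factorization of $f$ into monic factors over $O$.
\end{itemize}
\end{proposition}

By a), for any $f\in\zz_p[X]$, monic or not, each simple root in $\overline{\ff}_p$ of $f\bmod p$ lifts to a root of $f$ in an unramified extension of $\qq_p$.

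\subsection{Embedding problems}

Let $\pi:\Gamma\to G$ be a surjection of finite groups with kernel $\{\pm1\}$ of order $2$. A \emph{lift} of a homomorphism $\varphi$ with values in $G$ is a homomorphism $\psi$ with values in $\Gamma$ such that $\pi\circ\psi=\varphi$. As the kernel is central, the lifts of $\varphi$ are obtained from any one of them by multiplying with characters with values in $\{\pm1\}$.

\begin{proposition}
\label{prop:brauer}
A homomorphism $\varphi:G_\qq\to G$ has a lift if $\varphi|_{G_v}$ has a lift for every place $v$.
\end{proposition}

Indeed, the obstruction is a class in $H^2(G_\qq,\{\pm1\})=\mathrm{Br}(\qq)[2]$, and $\mathrm{Br}(\qq)\to\bigoplus_v\mathrm{Br}(\qq_v)$ is injective by the Albert--Brauer--Hasse--Noether theorem \cite[Theorem 8.1.17]{NSW}.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Two preliminary lemmas}

The first lemma says which $S_5$-extensions we are looking for. Put $\tau=(1,2)$ and $C=\langle(1,2),(3,4,5)\rangle\subset S_5$, a cyclic group of order $6$.

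\begin{lemma}
\label{lem:lift}
Let $\varphi:G_\qq\to S_5$ be surjective, and let $K$ be the quadratic field fixed by $\varphi^{-1}(A_5)$. Suppose that
\begin{itemize}
\item[1)] at each prime $p$ where $\varphi$ ramifies, $\varphi(I_p)=\langle\tau\rangle$ and $\varphi(G_p)\subseteq C$ after a conjugation in $S_5$;
\item[2)] $\varphi$ sends complex conjugation to the identity or to a transposition;
\item[3)] the prime $3$ ramifies in $K$.
\end{itemize}
Then $K$ has an everywhere unramified Galois extension with group $SL_2(5)$.
\end{lemma}

\begin{proof}
Identify $S_5$ with $PGL_2(5)$, so that $A_5=PSL_2(5)$ and $\tau$ acts on $SL_2(5)$ by conjugation. Let $\Gamma=SL_2(5)\rtimes\langle\tau\rangle$. The natural surjection $\pi:\Gamma\to S_5$ has kernel $\{\pm1\}$, and $\pi^{-1}(A_5)=SL_2(5)$. The group $\pi^{-1}(C)$ is abelian, being a central extension of a cyclic group. Hence $\tau\in\Gamma$ and the element of order $3$ above $(3,4,5)$ generate a subgroup mapping isomorphically onto $C$. So $\pi$ has a section over $C$, and over each conjugate of $C$.

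By 1) and 2), these sections give lifts $\psi_v$ of $\varphi|_{G_v}$ at the ramified primes and at $\infty$. At every other prime $p$ we get an unramified lift $\psi_p$ by choosing a preimage of the Frobenius. In all cases $\psi_p(I_p)\cap SL_2(5)=1$. By Proposition \ref{prop:brauer}, $\varphi$ has a lift $\psi$.

We correct $\psi$ on inertia by an argument of Tate (cf.\ \cite[Prop.\ 2.1.7]{Serre}). Write $\psi|_{G_p}=\chi_p\psi_p$ with $\chi_p:G_p\to\{\pm1\}$. Only finitely many $\chi_p$ are ramified. Each of those agrees on $I_p$ with the character of a quadratic field in which no other prime ramifies: this is $\qq(\sqrt{(-1)^{(p-1)/2}p})$ for odd $p$, and one of $\qq(\sqrt{-1})$, $\qq(\sqrt{\pm2})$ for $p=2$. After multiplying $\psi$ by these global characters, we have $\psi|_{I_p}=\psi_p|_{I_p}$ for all $p$. Thus $\psi|_{G_K}:G_K\to SL_2(5)$ is unramified at all finite places.

If $K$ is imaginary, there is no condition at infinity. If $K$ is real, then by 2) $\varphi$ kills complex conjugation, so $\psi$ sends all complex conjugations to the same element of $\{\pm1\}$. If this is $-1$, multiply $\psi$ by the character of $\qq(\sqrt{-3})$. This adds no ramification at finite places of $K$. Indeed, by 3) we have $K=\qq(\sqrt{3d})$ with $d$ an integer prime to $3$. The extension $K(\sqrt{-3})=K(\sqrt{-d})$ of $K$ is unramified at finite places away from $3$ by the first description, and above $3$ by the second.

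Now $\psi|_{G_K}$ is everywhere unramified. Its image maps onto $A_5$, so it has even order and contains $-1$, the only involution of $SL_2(5)$. The image is therefore all of $SL_2(5)$.
\end{proof}

Condition 1) asks that, when two roots meet modulo $p$, the other three be permuted evenly. The next lemma shows that the pencil \eqref{eq:pencil} does this automatically.

\begin{lemma}
\label{lem:key}
Let $p>3$ be prime, and let $b,c,t\in\ff_p$ satisfy $16c-25=3b^2$ and $bt(c-25)\neq0$. If
$$f=X^5-X^3-ctX^2+t$$
has a multiple root $r\in\overline{\ff}_p$, then $r\in\ff_p^\times$ and $f=(X-r)^2g$, where $g(r)\neq0$ and $\disc(g)=(bt/r^2)^2$.
\end{lemma}

\begin{proof}
We have $r\ne0$ because $t\neq0$, so we may write $t=vr^5$. As $f$ has constant term $t$ and no terms in $X^4$ or $X$, the cofactor of $(X-r)^2$ is
$$g=X^3+2rX^2+2vr^2X+vr^3.$$
The coefficients of $X^3$ and $X^2$ in $f$ now give $(2v-3)r^2=-1$ and $(2-3v)r^3=-cvr^5$. Multiplying these equations yields $(2v-3)(2-3v)=cv$, that is,
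\begin{equation}
\label{eq:v}
v+v^{-1}=\frac{13-c}{6}.
\end{equation}
Since $c\neq25$, we have $v\neq-1$, and so $g(r)=3r^3(1+v)\neq0$. By the formula for the discriminant of a cubic and \eqref{eq:v},
\begin{align*}
\disc(g)&=r^6(16v^2-32v^3-32v-27v^2+72v^2)\\
&=r^6v^2\bigl(61-32(v+v^{-1})\bigr)=r^6v^2\cdot\frac{16c-25}{3}=\Bigl(\frac{bt}{r^2}\Bigr)^2 .
\end{align*}
This is nonzero. Hence $r$ is the only multiple root of $f$, and it therefore lies in $\ff_p$.
\end{proof}

\subsection{An explicit form of Theorem \ref{thm:main} and its proof}

From now on let
$$c=\frac{133}{4},\qquad N=2^2\cdot3^2\cdot7\cdot11\cdot13\cdot19 .$$
Then $16c-25=3\cdot13^2$, and the numbers $13$, $c=7\cdot19/4$ and $c-25=3\cdot 11/4$ are units at every prime not dividing $N$.

\begin{theorem}
\label{thm:explicit}
Let $s=n/m$, where $n,m$ are coprime positive integers with $N\mid n$ and $n\equiv m \pmod 5$. Put
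$$f_s=X^5-X^3-cs^3X^2+s^3,\qquad K_s=\qq\bigl(\sqrt{\disc(f_s)}\bigr).$$
\begin{itemize}
\item[a)] If $s>1$, then $K_s$ is an imaginary quadratic field.
\item[b)] If $\frac1{81}<s^3<\frac1{78}$, then $K_s$ is a real quadratic field.
\end{itemize}
In both cases $K_s$ has an everywhere unramified Galois extension with group $SL_2(5)$, and each case yields infinitely many distinct fields $K_s$.
\end{theorem}

\begin{remark}
The proof also shows that the root field of $f_s$ has squarefree discriminant, and that all decomposition groups of its Galois closure are cyclic. This recovers the existence statement on quintic fields in \cite{Koe22}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
We check the hypotheses of Lemma \ref{lem:lift} for the action of $G_\qq$ on the roots of $f_s$.

\smallskip
{\it Step 1: The prime $5$}:
Modulo $5$ the polynomial $f_s$ becomes $\bar f=X^5-X^3-2X^2+1$, whose values at $0,1,2,3,4$ are $1,4,2,4,4$. Since $\bar f'=2X(X-2)$, its discriminant is $2^5\bar f(0)\bar f(2)=4$, a nonzero square. In particular $f_s$ is separable, so its roots define a homomorphism $\varphi:G_\qq\to S_5$, and $\varphi$ is unramified at $5$. The Frobenius at $5$ is an even permutation without fixed points, hence a $5$-cycle.

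\smallskip
{\it Step 2: Primes not dividing $mn$}:
Let $p\nmid mn$, so that $p\nmid N$, and suppose that $\varphi$ ramifies at $p$. Then $f_s\bmod p$ has a multiple root, and Lemma \ref{lem:key} applies with $b=13$ and $t=s^3$. By Proposition \ref{prop:hensel}b), $f_s$ has a monic cubic factor over $\zz_p$ whose discriminant is a nonzero square modulo $p$, hence the square of a unit of $\zz_p$. Its three roots are fixed by $I_p$ and permuted evenly by $G_p$. This is condition 1) at $p$.

\smallskip
{\it Step 3: Primes dividing $m$}:
If $p\mid m$, then $6c$ is a $p$-adic unit, and in $\zz_p[X]$ we have
$$s^{-3}f_s(X)\equiv 1-cX^2,\qquad s^{-5}f_s(sX)\equiv X^2(X^3-c)\pmod p .$$
Lifting the simple roots gives two roots of $f_s$ of absolute value $1$ and three of absolute value $|s|>1$, all in unramified extensions of $\qq_p$. So $\varphi$ is unramified at $p$.

\smallskip
{\it Step 4: Primes dividing $n$}:
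Let $p\mid n$, and put $h(X)=s^{-3}f_s(sX)=1-X^3+s^2X^2(X^3-c)$. Since $36\mid n$, we have in $\zz_p[X]$
$$f_s\equiv X^3(X^2-1)\pmod{4p},\qquad h\equiv 1-X^3\pmod{9p}.$$
Thus $|f_s(a)|<|2|^2=|f_s'(a)|^2$ for $a=\pm1$, and $|h(\zeta)|<|3|^2=|h'(\zeta)|^2$ for each cube root of unity $\zeta$. By Proposition \ref{prop:hensel}a), the field $\qq_p(\sqrt{-3})$ contains a unique root $x_a$ of $f_s$ with $|x_a-a|<|2|$, and a unique root $y_\zeta$ of $h$ with $|y_\zeta-\zeta|<|3|$. These inequalities show that the two $x_a$ are distinct units, and likewise the three $y_\zeta$. As $|s|<1$, the $x_a$ and the $sy_\zeta$ are the five roots of $f_s$.

By uniqueness, $G_p$ fixes the $x_a$ and permutes the $y_\zeta$ as it permutes the $\zeta$. Therefore $\varphi$ is unramified at $p$ if $p\ne3$, while $\varphi(I_3)=\varphi(G_3)$ is generated by a transposition. This completes the proof of condition 1) and gives condition 3). It also shows that $\varphi$ is surjective, since a transposition and a $5$-cycle generate $S_5$.

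\smallskip
{\it Step 5: The real place}:
Put $t=s^3>0$. Since $f_s(\pm1)=(1-c)t<0<f_s(0)$, there is a real root in each of $(-1,0)$, $(0,1)$ and $(1,\infty)$. This gives condition 2). So Lemma \ref{lem:lift} applies, and provides the desired extension of $K_s$.

The squares of the five roots have sum $2$ and product $t^2$. If all roots are real, the inequality of arithmetic and geometric means gives $t^2\le(2/5)^5<1$. In case a) there are therefore exactly three real roots, and $K_s$ is imaginary. In case b) we have
$$f_s\bigl(-\tfrac12\bigr)=\tfrac{3}{32}(1-78t)>0,\qquad f_s\bigl(-\tfrac13\bigr)=\tfrac1{36}\bigl(\tfrac{96}{81}-97t\bigr)<0 .$$
So $(-1,0)$ contains three roots, all five roots are real, and $K_s$ is real.

\smallskip
{\it Step 6: Infinitely many fields}:
Given a bound $B$, choose a positive integer $M\equiv1\pmod 5$ divisible by $N$ and by all primes $p\le B$ other than $5$. The fractions
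$$s=\frac{M(5i+1)}{5Mj+1}\qquad(i,j\in\zz_{\ge0})$$
are dense in $\rr_{>0}$, and in lowest terms they satisfy $M\mid n$ and $n\equiv m\pmod5$. Choose one in the range a) or b), as desired. By Steps 1 and 4, no prime $p\le B$ other than $3$ ramifies in $K_s$. The only quadratic field in which $3$ is the sole ramified prime is $\qq(\sqrt{-3})$. But $5$ is inert in that field, whereas it splits in $K_s$ by Step 1. Hence some prime larger than $B$ ramifies in $K_s$. As $B$ is arbitrary, each of a) and b) yields infinitely many fields. This proves Theorem \ref{thm:explicit}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
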